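\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\LieAlg}{\mathsf{LieAlg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\evol}{\mathrm{evol}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title{Lie group models for homotopy types and their morphisms}
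\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Homotopy types such as the string group and the fivebrane group are usually made smooth by integrating a Lie $n$-algebra to a higher Lie group. We show that ordinary Lie groups already realize all of them. Every connected countable CW complex is the classifying space of a separable regular Fr\'echet Lie group, and every map from it to the classifying space of another such group is realized by a submersive homomorphism. This gives Lie group models for every $K(\Z,n)$ and for the whole Whitehead tower of the spin group. As an application, we prove that these Lie groups have the same homotopy theory as pointed connected countable complexes, and that integration identifies the homotopy theory of their Lie algebras with that of the 2-connected ones.
\end{abstract}

\section{Introduction}

One of the main reasons for integrating $L_\infty$-algebras \cite{Getzler,Henriques} is that finite dimensional Lie groups have very few homotopy types. Their $\pi_2$ vanishes, and a 3-connected one is contractible. Thus the string group, which is the 3-connected cover of $\mathrm{Spin}(n)$, was first made smooth as a Lie 2-group \cite{BCSS,Henriques,SP}. The next cover, the fivebrane group \cite{SSS}, was made smooth as a 6-group \cite{FSS}. By the work of Rogers and Wolfson \cite{RW}, every Lie $n$-algebra of finite type now has a finite dimensional integration of this higher kind.

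It is natural to ask how much of this can be done with ordinary Lie groups and their homomorphisms. Sheng and Zhu \cite{SZ} proved that, for a strict Lie 2-algebra, the Getzler--Henriques 2-group is Morita equivalent to a crossed module of Lie groups. They deduced that a non-strict morphism integrates to a span; see also \cite{Noohi}. Their proof uses the vanishing of $\pi_2$, and they point out that this confines it to finite dimensions. In infinite dimensions, the difference between the simplicial integration of a Lie algebra and its Lie group is the entire homotopy type of the group (Remark \ref{rmk:int}). This leads to the question of which homotopy types Lie groups have, and which maps between them come from homomorphisms.

For topological and simplicial groups the answer is classical: all loop spaces and all loop maps occur \cite{Milnor56,Kan}. For Lie groups, particular examples are known. The projective unitary group of a Hilbert space is a $K(\Z,2)$ \cite{Kuiper}. Using it, Nikolaus, Sachse and Wockel \cite{NSW} turned Stolz's model \cite{Stolz} of the string group into a Fr\'echet Lie group. For $K(\Z,n)$ with $n\geq3$ there are groups with a generalized smooth structure \cite{Gajer}. To our knowledge, no Lie group model was known for these spaces or for the fivebrane group.

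In this article we answer the question for regular Fr\'echet Lie groups. Let $H$ be a separable group of this kind, and let $Y$ be a connected space with countable homotopy groups. We prove that \emph{every map $Y\to BH$ is equivalent to $BG\to BH$ for a submersive homomorphism $G\to H$ of separable regular Fr\'echet Lie groups} (Theorem \ref{thm:main}). For $H=1$, this says that countability is the only restriction on the homotopy type of $BG$.

As an application, every map $BG\to BH$ comes from a span of homomorphisms. More precisely, inverting the homotopy equivalences among these Lie groups gives the $\infty$-category of all pointed connected spaces with countable homotopy groups (Theorem \ref{thm:equiv}). Passing to Lie algebras gives a counterpart of Quillen's theorem \cite{Quillen} in which the Lie algebras are ungraded and no torsion is lost (Theorem \ref{thm:alg}).

The proof starts from a simple observation. The paths in the diffeomorphism group of a closed connected manifold $M$ which start at the identity form a contractible Lie group. It acts transitively on $M$, so $M$ is the classifying space of a stabilizer. To reach spaces like $K(\Z,4)$ we replace $M$ by an open subset of a Hilbert space. To reach maps we replace diffeomorphisms by automorphisms of a principal $H$-bundle. We never need a manifold structure on the automorphism group itself, because its path group is a vector space of time dependent vector fields.

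Several ingredients come from earlier work. Describing a path group by Lie algebra valued paths is the method of \cite{DK}, also used in \cite{SZ}. Bundle automorphisms are the basis of \cite{Stolz,NSW}. Diffeomorphisms with bounded or decaying derivatives are studied in \cite{Walter,MM}, and we verify smoothness along curves as in \cite{MM}. The formal step from Theorem \ref{thm:main} to Theorem \ref{thm:equiv} is the approximation argument of Waldhausen and Cisinski \cite[Sect.~7.6]{Cisinski}.

Our equivalences are equivalences of homotopy types. They are coarser than Morita equivalences of higher Lie groups. We also leave open whether Banach Lie groups would suffice.

\section{Realization of Homotopy Types}

\subsection{Background on Fr\'echet Lie groups}

Our references are \cite{Milnor84,KM,Neeb}. Manifolds are Hausdorff and modelled on Fr\'echet spaces. A map is smooth if all its iterated directional derivatives exist and are continuous. We will often use that \emph{a map between such manifolds is smooth if and only if it takes smooth curves to smooth curves}. We write $I=[0,1]$, and $Q$ always denotes a cube $I^m$ with $m\geq0$. A smooth map $Q\to C^\infty(I,F)$, for a Fr\'echet space $F$, is the same as a smooth map $Q\times I\to F$.

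\begin{defi}
A Lie group $H$ with Lie algebra $\fh$ is {\bf regular} if the equation
\[
h'(t)=\eta(t)h(t),\qquad h(0)=1,
\]
has a smooth solution for every $\eta\in C^\infty(I,\fh)$, and the map $\evol:\eta\mapsto h(1)$ is smooth. We denote by $\Lie$ the category of separable regular Fr\'echet Lie groups and smooth homomorphisms.
\end{defi}

Solutions of this equation are unique and are preserved by homomorphisms. If $H$ belongs to $\Lie$, then so do the universal cover of its identity component and the group $C^\infty(I,H)$. A chart of $H$ at $1$, applied pointwise, gives a chart of $C^\infty(I,H)$. Groups in $\Lie$ are metrizable, so they have the homotopy type of countable CW complexes \cite{Palais}. We write $BH$ for the classifying space of the underlying topological group.

\begin{defi}
A morphism $\rho:G\to H$ in $\Lie$ is a {\bf weak equivalence} if it is a homotopy equivalence of the underlying spaces. It is a {\bf fibration} if a neighbourhood of $1$ in $G$ is diffeomorphic to a product $V\times V'$ of an open set $V\subset H$ and an open subset $V'$ of a Fr\'echet space, in such a way that $\rho$ is the first projection.
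\end{defi}

Thus a fibration is a Lie group extension of an open subgroup of $H$. Its kernel is a Lie subgroup, and it is a smooth principal bundle over its image. In particular, it is a Serre fibration.

We need the following smoothing results.

\begin{thm}\label{thm:smoothing}
Let $M$ be a finite dimensional paracompact manifold.
\begin{itemize}
\item[\rm(1)] {\rm\cite{MW}} For a Lie group $H$, smooth and topological principal $H$-bundles over $M$ have the same isomorphism classes.
\item[\rm(2)] {\rm\cite{Wockel}} Every continuous section of a smooth locally trivial bundle over $M$, whose fibre may be infinite dimensional, is homotopic through sections to a smooth one.
\end{itemize}
\end{thm}

\subsection{Tight maps}

A smooth map between Fr\'echet spaces need not preserve bounded sets, but it preserves compact sets. We therefore control $H$-valued functions by a compactness condition.

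By a \emph{domain} we mean a relatively open subset $D$ of $Q\times\ell^2$. Its iterated tangent bundle is $T^kD=D\times(\R^m\times\ell^2)^{2^k-1}$. A smooth map $\psi$ from a domain to a Hilbert space \emph{has bounded derivatives} if $\sup_y\|d^k\psi(y)\|<\infty$ for every $k\geq1$.

\begin{defi}
A smooth map $f$ from a domain $D$ to a manifold $M$ is {\bf tight} if, for every $k\geq0$ and every bounded set $Z\subset(\R^m\times\ell^2)^{2^k-1}$, the set $T^kf(D\times Z)$ is relatively compact in $T^kM$.
\end{defi}

If $M$ is a Fr\'echet space $F$, this says that each of the sets
\begin{equation}\label{eq:jets}
\{d^kf(y)(w_1,\dots,w_k)\mid y\in D,\ \|w_i\|\leq1\},\qquad k\geq0,
\end{equation}
is precompact. The suprema of the seminorms of $F$ over these sets are seminorms on the space $\cK(D,F)$ of tight maps. Uniform limits of maps with precompact image have precompact image, so $\cK(D,F)$ is a Fr\'echet space.

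\begin{lem}\label{lem:tight}
\begin{itemize}
\item[\rm(1)] If $f$ and $g$ are tight, so is $(f,g)$, and so is $A\circ f$ for every smooth map $A$ defined on the target of $f$.
\item[\rm(2)] Let $f:D\to M$ be tight. If $\psi:D'\to D$ has bounded derivatives, then $f\circ\psi$ is tight. If $w$ is a bounded vector field on $D$ with bounded derivatives, then $Tf\cdot w:D\to TM$ is tight.
\item[\rm(3)] A map which is tight on each member of a finite open cover is tight.
\item[\rm(4)] For a Fr\'echet space $F$, a domain $D$ and any cube $Q$, the natural identifications give
\[
C^\infty(Q,\cK(D,F))=\cK(Q\times D,F)=\cK(D,C^\infty(Q,F)).
\]
\end{itemize}
\end{lem}

\begin{proof}
Item (1) follows from $T^k(A\circ f)=T^kA\circ T^kf$, and (3) is clear. For (2), note that $T^k\psi$ and $T^k(\id,w)$ send sets with bounded fibre components to sets with bounded fibre components.

For (4), let $f$ be tight on $Q\times D$, and write $u$ for the variable in $Q$. Every $\partial_u^\alpha f(u,\cdot)$ is tight. The sets \eqref{eq:jets} are bounded, so Taylor's formula in $u$ shows that $u\mapsto f(u,\cdot)$ is smooth into $\cK(D,F)$.

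Conversely, a smooth map $Q\to\cK(D,F)$ defines a smooth map $f$ on $Q\times D$. For each $\alpha$, the maps $\partial_u^\alpha f(u,\cdot)$ form a compact subset of $\cK(D,F)$. In any given seminorm they therefore lie arbitrarily close to a finite set of tight maps. Hence the sets \eqref{eq:jets} for $f$ are precompact.

The second equality follows from the exponential law and the Arzel\`a--Ascoli theorem. Indeed, a subset of $C^\infty(Q,F)$ is precompact exactly when, for each $\alpha$, the values of the derivatives $\partial^\alpha$ of its members form a precompact subset of $F$.
\end{proof}

\subsection{Bundles over open subsets of Hilbert space}

Fix a connected countable simplicial complex $K$ whose vertices are positive integers. For a simplex $\sigma$ of $K$ and $x\in\ell^2$, put
\[
\gamma_\sigma(x)=\min_{j\in\sigma}x_j-\sup_{j\notin\sigma}x_j .
\]
This function is concave and 2-Lipschitz. Define an open subset of $\ell^2$ by
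\[
X=\bigcup_{\sigma\in K}\{\gamma_\sigma>0\}.
\]

\begin{lem}\label{lem:X}
The space $X$ is homotopy equivalent to $K$.
\end{lem}

\begin{proof}
The sets $\{\gamma_\sigma>0\}$ are open and convex. If $i\in\sigma\setminus\tau$ and $j\in\tau\setminus\sigma$, then $\gamma_\sigma(x)>0$ forces $x_i>x_j$, while $\gamma_\tau(x)>0$ forces $x_j>x_i$. On the other hand, the sets belonging to a chain of simplices all contain the sum of the indicator vectors of these simplices. So the nerve of the cover is the barycentric subdivision of $K$, and the nerve theorem applies.
\end{proof}

Let $K_n$ consist of the simplices contained in $\{1,\dots,n\}$, and let $\pr_n:\ell^2\to\R^n\subset\ell^2$ be the orthogonal projection. For $n\geq1$, put
\[
X_n=\bigcup_{\sigma\in K_n}\{\gamma_\sigma>0\},\qquad
S_n=\bigcup_{\sigma\in K_n}\{x\mid \gamma_\sigma(x)>1/n,\ \|x\|<n\}.
\]
Both are increasing sequences of open sets with union $X$. The supremum in the definition of $\gamma_\sigma$ is nonnegative. Hence, for $\sigma\in K_n$, multiplying the coordinates beyond the $n$-th by numbers in $[0,1]$ does not decrease $\gamma_\sigma$. It follows that, for $l\geq n$, the set $X_n$ deformation retracts onto $X_n\cap\R^l$ along the fibres of $\pr_l$, and $\pr_l(S_n)$ is relatively compact in $X_n\cap\R^l$.

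Put $\delta_n=2^{-(n+1)^2}$. Then $\delta_{n+1}/\delta_n\to0$. Since $2\delta_n\leq\frac1n-\frac1{n+1}$, we have
\begin{equation}\label{eq:gap}
\|x-y\|\geq\delta_n\qquad\text{for }x\in S_n,\ y\notin S_{n+1}.
\end{equation}

Now fix $H\in\Lie$, with Lie algebra $\fh$.

\begin{lem}\label{lem:atlas}
Every topological principal $H$-bundle $P'$ over $X$ is isomorphic to a smooth one $P$ which has countably many smooth local sections $\sigma_a:U_a\to P$ with the following properties.
\begin{itemize}
\item[\rm(1)] The transition functions $g_{ab}:U_a\cap U_b\to H$, defined by $\sigma_b=\sigma_ag_{ab}$, are tight.
\item[\rm(2)] Each $U_a$ is contained in some $S_n$.
\item[\rm(3)] For each $n$ there are $\varepsilon>0$ and finitely many of the $U_a$ such that every ball of radius $\varepsilon$ with centre in $S_n$ lies in one of them.
\end{itemize}
\end{lem}

\begin{proof}
By Theorem \ref{thm:smoothing}(1) and the retraction above, there are smooth bundles $P_n$ over $X_n\cap\R^n$ and topological isomorphisms $\theta_n:\pr_n^*P_n\to P'|_{X_n}$. Over $X_n$, both $\pr_n^*P_n$ and $\pr_{n+1}^*P_{n+1}$ are pulled back from $X_n\cap\R^{n+1}$. By the retraction and Theorem \ref{thm:smoothing}(2), the isomorphism $\theta_{n+1}^{-1}\theta_n$ between them is homotopic to the pullback $\kappa_n$ of a smooth isomorphism over $X_n\cap\R^{n+1}$.

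Let $P$ be the increasing union of the bundles $\pr_n^*P_n\to X_n$ along the maps $\kappa_n$. The $\theta_n$ and the chosen homotopies identify the pullbacks of $P$ and $P'$ to the mapping telescope of $X_1\subset X_2\subset\cdots$. The projection of the telescope to $X$ is a homotopy equivalence, so $P\cong P'$.

For each $n$, cover the compact closure of $\pr_n(S_n)$ by finitely many open sets $O$, each relatively compact in the domain of a smooth local section of $P_n$. Let the $U_a$ be the sets $S_n\cap\pr_n^{-1}(O)$, with the pulled back sections. Then (2) holds. Item (3) follows from \eqref{eq:gap} and a Lebesgue number for the cover chosen at level $n+1$.

For two charts of levels $n\leq l$, we have $g_{ab}=g\circ\pr_l$. Here $g$ is smooth on an open set $W\subset\R^l$ in which $\pr_l(U_a\cap U_b)$ is relatively compact. The map $\pr_l:U_a\cap U_b\to W$ is tight, which gives (1).
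\end{proof}

\subsection{Integration of vector fields by paths}

We first treat vector fields on the base. Put $S_0=\emptyset$. For $x\in X$, let $\nu(x)$ be the largest $n$ with $x\notin S_n$. Call a smooth map $f:Q\times\ell^2\to\ell^2$ {\bf rapidly decreasing} if, for all $j,k\geq0$, there is a constant $C_{j,k}$ with
\begin{equation}\label{eq:decay}
\|d^jf(u,x)\|\leq C_{j,k}\,\delta_{\nu(x)+k}.
\end{equation}
The derivatives are taken in all variables, and the right hand side is read as $0$ for $x\notin X$. The rapidly decreasing maps $\ell^2\to\ell^2$ form a Fr\'echet space $\fv$, whose seminorms are the best constants $C_{j,k}$. By Taylor's formula, the rapidly decreasing maps on $Q\times\ell^2$ are exactly the smooth maps $Q\to\fv$.

A family $(\varphi_u)_{u\in Q}$ of diffeomorphisms of $\ell^2$ is {\bf admissible} if both $\varphi_u(x)-x$ and $\varphi_u^{-1}(x)-x$ are rapidly decreasing. Such a family has bounded derivatives. It fixes the complement of $X$ pointwise, so it preserves $X$.

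\begin{lem}\label{lem:base}
\begin{itemize}
\item[\rm(1)] If $\varphi$ is admissible, then $|\nu(\varphi_u(x))-\nu(x)|$ is bounded on $Q\times X$. In particular, for each $n$ the sets $\varphi_u(S_n)$ lie in a single $S_l$.
\item[\rm(2)] Products and inverses of admissible families are admissible. If $\varphi_{u,t}$ is admissible, with $(u,t)\in Q\times I$, then $\partial_t\varphi\circ\varphi^{-1}$ is rapidly decreasing.
\item[\rm(3)] If $v:Q\times I\to\fv$ is smooth, its flow $\varphi_{u,t}$, with $\varphi_{u,0}=\id$, exists and is admissible.
\end{itemize}
\end{lem}

\begin{proof}
(1) Suppose that $\nu(x)=n$, so that $x\in S_{n+1}\setminus S_n$. If $n$ is at least some $n_0$, then $\|\varphi_u(x)-x\|\leq C_{0,2}\delta_{n+2}<\delta_{n+1}$. By \eqref{eq:gap}, $\varphi_u(x)\in S_{n+2}\setminus S_{n-1}$, so $\nu$ changes by at most one. After increasing $n_0$, the same argument for $\varphi_u^{-1}$ covers the case $\nu(\varphi_u(x))\geq n_0$. In the remaining case both numbers are less than $n_0$.

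(2) Let $f$ be rapidly decreasing and let $\psi$ be admissible. By the chain rule and (1), the map $f(u,\psi_u(x))$ is rapidly decreasing. Indeed, a bounded change of $\nu$ is absorbed by a change of $k$ in \eqref{eq:decay}. Apply this to
\[
\varphi\psi-\id=(\psi-\id)+(\varphi-\id)\circ\psi,
\]
to the inverse $\psi^{-1}\varphi^{-1}$, and to $\partial_t\varphi\circ\varphi^{-1}$.

(3) The field $v$ is bounded and has bounded derivatives. So its flow exists on all of $I$ and is smooth. The flow has bounded derivatives, by induction on their order and Gronwall's inequality for the variational equations.

For $n\geq n_0$, with $n_0$ large, the speed outside $S_n$ is at most $C_{0,1}\delta_{n+1}<\delta_n$. By \eqref{eq:gap}, no trajectory then meets both $S_n$ and the complement of $S_{n+1}$. Thus any two points $x,y$ of a trajectory in $X$ satisfy $\nu(y)\leq\max(\nu(x)+1,n_0)$. Points outside $X$ are fixed. Differentiating
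\[
\varphi_{u,t}(x)-x=\int_0^tv(u,s,\varphi_{u,s}(x))\,ds
\]
now gives \eqref{eq:decay} for $\varphi-\id$. Finally, $\varphi_{u,t}^{-1}$ is the time one map of the field $\tau\mapsto-t\,v(u,t-\tau t,\cdot)$. The same argument applies to this field, with $(u,t)$ as parameter.
\end{proof}

Now let $P$ be as in Lemma \ref{lem:atlas}. In the trivialization $U_a\times H$, an $H$-invariant vector field $\xi$ on $P$ has the form $(v(x),\xi_a(x)h)$, where
\begin{equation}\label{eq:change}
\xi_a=(Tg_{ab}\cdot v)\,g_{ab}^{-1}+\Ad(g_{ab})\xi_b\qquad\text{on }U_a\cap U_b.
\end{equation}
Let $\fa$ be the space of those $\xi$ for which $v\in\fv$ and all $\xi_a$ are tight. It is the closed subspace of $\fv\times\prod_a\cK(U_a,\fh)$ defined by \eqref{eq:change}, hence a Fr\'echet space. By Lemma \ref{lem:tight}(4), a map $Q\to\fa$ is smooth exactly when $v$ is rapidly decreasing on $Q\times\ell^2$ and each $\xi_a$ is tight on $Q\times U_a$.

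\begin{defi}
A family $(\Phi_u)_{u\in Q}$ of automorphisms of the principal bundle $P$ is {\bf admissible} if it covers an admissible family $\varphi_u$, and the maps $h_{ab}$ defined by
\[
\Phi_u(\sigma_b(x))=\sigma_a(\varphi_u(x))\,h_{ab}(u,x)
\]
are tight on their domains $\{(u,x)\in Q\times U_b\mid\varphi_u(x)\in U_a\}$.
\end{defi}

\begin{lem}\label{lem:flow}
\begin{itemize}
\item[\rm(1)] Products and inverses of admissible families of automorphisms are admissible.
\item[\rm(2)] The assignment $\Phi\mapsto\xi=\partial_t\Phi\circ\Phi^{-1}$ is a bijection from the admissible families $\Phi_{u,t}$ on $Q\times I$ with $\Phi_{u,0}=\id$ to the smooth maps $Q\times I\to\fa$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Phi$ and $\Psi$ cover $\varphi$ and $\psi$. Omitting the parameters, we have
\begin{align*}
h^{\Phi^{-1}}_{ab}(x)&=h^\Phi_{ba}(\varphi^{-1}(x))^{-1},\\
h^{\Phi\Psi}_{ab}(x)&=h^\Phi_{ac}(\psi(x))\,h^\Psi_{cb}(x)&&\text{where }\psi(x)\in U_c,\\
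\xi_a(x)&=\big(\partial_th^\Phi_{ac}\,(h^\Phi_{ac})^{-1}\big)(\varphi^{-1}(x))&&\text{where }\varphi^{-1}(x)\in U_c.
\end{align*}
By Lemma \ref{lem:base}(1) and Lemma \ref{lem:atlas}(2),(3), finitely many indices $c$ suffice to cover the domain in each of the last two formulas. All three maps are therefore tight, by Lemma \ref{lem:tight}. Together with Lemma \ref{lem:base}(2), this proves (1) and shows that $\xi$ is a smooth map into $\fa$.

Conversely, let $\xi:Q\times I\to\fa$ be smooth, and let $\varphi$ be the flow of its base component $v$. Along a piece of a trajectory in $U_c$, the flow equation of $\xi$ is $h'=\xi_ch$. Since $H$ is regular, $\xi$ has a unique flow $\Phi$, which consists of $H$-equivariant bijections covering $\varphi$. It remains to show that each $h_{ab}$ is tight.

All trajectories starting in $U_b$ lie in one $S_n$. Take $\varepsilon$ and the finitely many $U_c$ given by Lemma \ref{lem:atlas}(3), and choose $N$ with $\sup\|v\|<N\varepsilon$. For $(u,t,x)$ in the domain of $h_{ab}$, divide $[0,t]$ into $N$ equal intervals. The $j$-th piece of the trajectory of $x$ lies in one of the chosen sets, say $U_{c_j}$. The points $(u,t,x)$ for which a given sequence $(c_1,\dots,c_N)$ works form an open set, and these finitely many open sets cover the domain. On such a set,
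\[
h_{ab}=g_{ac_N}(x_N)\,e_N\,g_{c_Nc_{N-1}}(x_{N-1})\cdots g_{c_2c_1}(x_1)\,e_1\,g_{c_1b}(x),
\]
where $x_j=\varphi_{u,jt/N}(x)$ and
\[
e_j=\evol\Big(\tau\mapsto\frac tN\,\xi_{c_j}\big(u,s,\varphi_{u,s}(x)\big)\Big|_{s=(j-1+\tau)t/N}\Big).
\]
By Lemma \ref{lem:tight}(1),(2),(4), the argument of $\evol$ is a tight map of $(u,t,x)$ into $C^\infty(I,\fh)$. Since $\evol$ is smooth, $e_j$ is tight. The other factors are tight by Lemma \ref{lem:atlas}(1) and Lemma \ref{lem:tight}(2). Hence $h_{ab}$ is tight, and in particular smooth.
\end{proof}

By Lemma \ref{lem:flow}(2), the Fr\'echet space $C^\infty(I,\fa)$ is identified with the set of admissible paths $(\Phi_t)_{t\in I}$ with $\Phi_0=\id$. We give it the product $(\Phi\Psi)_t=\Phi_t\Psi_t$.

\begin{pro}\label{pro:path}
With this product, $C^\infty(I,\fa)$ is a regular Fr\'echet Lie group.
\end{pro}

\begin{proof}
By Lemma \ref{lem:flow}(2), its smooth curves are the admissible families $\Phi_{s,t}$ with $\Phi_{s,0}=\id$. By Lemma \ref{lem:flow}(1), multiplication and inversion preserve smooth curves, so they are smooth.

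The tangent space at the identity is the vector space $C^\infty(I,\fa)$ itself. For a smooth curve $s\mapsto\Phi_s$, put
\begin{equation}\label{eq:eta}
\eta_{s,t}=\partial_s\Phi_{s,t}\circ\Phi_{s,t}^{-1}.
\end{equation}
We claim that the right logarithmic derivative of the curve at $s_0$ is the element $t\mapsto\partial_t\eta_{s_0,t}$. Right translation changes neither side, so we may assume that $\Phi_{s_0,t}=\id$ for all $t$. Then, at $s=s_0$ and at each point of $P$,
\[
\partial_s(\partial_t\Phi\circ\Phi^{-1})=\partial_s\partial_t\Phi=\partial_t\eta,
\]
which proves the claim.

Given a smooth curve $\zeta_s$ in $C^\infty(I,\fa)$, put $\eta_{s,t}=\int_0^t\zeta_s(\tau)\,d\tau$. Apply Lemma \ref{lem:flow}(2) with $s$ as time and $t$ as parameter. We get an admissible solution of \eqref{eq:eta} with $\Phi_{0,t}=\id$. Since $\eta_{s,0}=0$, we also have $\Phi_{s,0}=\id$. So $\Phi_s$ is a smooth curve from the identity with logarithmic derivative $\zeta_s$. The same argument with one more parameter shows that $\evol$ preserves smooth curves.
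\end{proof}

\subsection{Realization of maps by homomorphisms}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $H\in\Lie$, let $Y$ be a pointed connected CW complex with countable homotopy groups, and let $f:Y\to BH$ be a pointed map. Then there are a group $G\in\Lie$, a fibration $\rho:G\to H$ and a pointed weak homotopy equivalence $\epsilon:Y\to BG$ such that $B\rho\circ\epsilon$ is pointed homotopic to $f$.

In particular, a connected CW complex is weakly equivalent to the classifying space of a separable regular Fr\'echet Lie group if and only if its homotopy groups are countable.
\end{thm}

The proof takes three steps. The space $Y$ is homotopy equivalent to a countable simplicial complex $K$. By Lemma \ref{lem:X}, we may therefore replace it by $X$, with a base point $x_0$. By Lemma \ref{lem:atlas}, $f$ classifies a bundle $P$ as above, with a point $p_0$ over $x_0$. After multiplying the sections $\sigma_a$ by a constant, we may assume that $p_0=\sigma_{a_1}(x_0)$ for some index $a_1$.

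Cover $X$ by open balls $B_1,B_2,\dots$ such that the concentric ball $3B_i$ lies in a chart $U_{a_i}$, and such that $B_1$ has centre $x_0$. Choose a smooth function $\beta_i$ of the squared distance from the centre of $B_i$, equal to $1$ on $B_i$ and supported in $2B_i$. It has bounded derivatives. For $(w,\eta)\in\ell^2\times\fh$, let $j_i(w,\eta)$ be the invariant vector field given in the chart $a_i$ by
\[
v=\beta_iw,\qquad \xi_{a_i}=\beta_i\eta,
\]
and extended by zero. Its base component is in $\fv$, because $\nu$ is bounded on $U_{a_i}$. Its components in all charts are tight, by \eqref{eq:change} and Lemma \ref{lem:tight}. Thus $j_i:\ell^2\times\fh\to\fa$ is a linear map. It is continuous by the closed graph theorem.

The first step is to pass to a separable subgroup.

\begin{lem}\label{lem:separable}
There is a closed separable subspace $\fb\subset\fa$, containing the images of all $j_i$, such that $E=C^\infty(I,\fb)$ is a subgroup of $C^\infty(I,\fa)$ and belongs to $\Lie$.
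\end{lem}

\begin{proof}
Let $\fb_1$ be the closed span of the images of the $j_i$, which is separable. Suppose that a closed separable subspace $\fb_k$ has been chosen. Polynomials are dense in $C^\infty(Q,F)$ for every Fr\'echet space $F$, so $E_k=C^\infty(I,\fb_k)$ and $C^\infty(I,E_k)$ are separable. By Proposition \ref{pro:path}, the subsets
\[
E_k\cdot E_k,\qquad E_k^{-1},\qquad\evol\big(C^\infty(I,E_k)\big)
\]
of $C^\infty(I,\fa)$ are separable too. Let $\fb_{k+1}\supset\fb_k$ be the closed span of all values of their elements. Let $\fb$ be the closure of $\bigcup_k\fb_k$.

The union of the spaces $C^\infty(Q,\fb_k)$ is dense in $C^\infty(Q,\fb)$. By continuity, the closed linear subspace $E$ is stable under products, inverses and $\evol$. The solution for a curve $\zeta$ has the value $\evol(\tau\mapsto s\zeta(s\tau))$ at time $s$, so the whole solution lies in $E$. Hence $E$ is regular.
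\end{proof}

The group $E$ acts on $X$ by $\Phi\cdot x=\varphi_1(x)$. Define
\begin{equation}\label{eq:G}
G=\{\Phi\in E\mid\varphi_1(x_0)=x_0\},\qquad \Phi_1(p_0)=p_0\,\rho(\Phi)\quad\text{for }\Phi\in G.
\end{equation}
Since $\Phi_1$ is $H$-equivariant, $\rho:G\to H$ is a homomorphism.

\begin{lem}\label{lem:G}
The group $G$ is a submanifold of $E$ and belongs to $\Lie$, and $\rho$ is a fibration. The map $e:E\to X$, $e(\Phi)=\varphi_1(x_0)$, is a smooth principal $G$-bundle.
\end{lem}

\begin{proof}
The map $\Phi\mapsto(t\mapsto\varphi_t(x_0))$ from $E$ to $C^\infty(I,\ell^2)$ preserves smooth curves, so it is smooth. Hence
\[
\cO=\{\Phi\in E\mid\varphi_t(x_0)\in B_1\text{ for all }t\}
\]
is an open neighbourhood of the identity. For $\Phi\in\cO$, write
\begin{equation}\label{eq:traj}
\Phi_t(p_0)=\sigma_{a_1}(c(t))\,h(t).
\end{equation}
Here $c\in C^\infty_*(I,B_1)$ and $h\in C^\infty_*(I,H)$, where the star means $c(0)=x_0$ and $h(0)=1$.

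Conversely, for any such pair let $\Sigma(c,h)\in E$ be the flow of $j_1(c',h'h^{-1})$. Since $\beta_1=1$ on $B_1$, it moves $p_0$ along the curve \eqref{eq:traj}. The elements of $E$ which fix $p_0$ at all times form the closed linear subspace $E_0=C^\infty(I,\fb_0)$, where $\fb_0=\{\xi\in\fb\mid\xi(p_0)=0\}$. We obtain a bijection
\begin{equation}\label{eq:chart}
C^\infty_*(I,B_1)\times C^\infty_*(I,H)\times E_0\longrightarrow\cO,\qquad(c,h,\Psi)\longmapsto\Sigma(c,h)\Psi .
\end{equation}
Its inverse reads off $(c,h)$ from \eqref{eq:traj} and sets $\Psi=\Sigma(c,h)^{-1}\Phi$. Both maps preserve smooth curves, so \eqref{eq:chart} is a diffeomorphism.

In these coordinates $e=c(1)$. Thus $G\cap\cO$ is cut out by the split affine condition $c(1)=x_0$. By translation, $G$ is a submanifold, and hence a separable Fr\'echet Lie group. On $G\cap\cO$ we have $\rho=h(1)$. In the pointwise chart of $C^\infty_*(I,H)$, this is a split linear surjection. So $\rho$ is smooth and has the local form required of a fibration.

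The Lie algebra of $G$ is the kernel of $T_1e$. It consists of the $\zeta\in C^\infty(I,\fb)$ for which the base component of $\int_0^1\zeta(\tau)\,d\tau$ vanishes at $x_0$. Let $\zeta_s$ be a smooth curve in this Lie algebra, and let $\Phi_{s,t}$ be its solution in $E$. By \eqref{eq:eta}, $s\mapsto\Phi_{s,1}$ is the flow of $\int_0^1\zeta_s(\tau)\,d\tau$, so its base component fixes $x_0$. Hence $\Phi_s\in G$, and $G$ is regular.

Finally, the flows of the fields $j_i(w,0)$ move any point of $B_i$ to any other. As $X$ is connected, $E$ acts transitively. The map $y\mapsto\Sigma(t\mapsto x_0+t(y-x_0),1)$ is a smooth section of $e$ over $B_1$, and its translates are sections near all other points. Therefore $e$ is a principal $G$-bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The total space of $e:E\to X$ is a vector space, hence contractible. So the pointed classifying map $\epsilon:X\to BG$ of this bundle is a weak homotopy equivalence. By \eqref{eq:G}, the map
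\[
E\times_GH\longrightarrow P,\qquad[\Phi,h]\longmapsto\Phi_1(p_0)h,
\]
is a well defined isomorphism of pointed principal $H$-bundles. The left hand side is classified by $B\rho\circ\epsilon$, and the right hand side by $f$. This proves the first statement. The second follows by taking $H=1$, since groups in $\Lie$ have countable homotopy groups.
\end{proof}

\begin{rmk}
For $H=1$, countability is needed only to make $G$ separable. For an arbitrary connected complex $K$, define $X$ in $\ell^2(J)$, where $J$ is an infinite set containing the vertices. Take for $\fa=\fv$ the bounded vector fields with bounded derivatives which vanish outside $X$. No bundle charts and no estimates on $\nu$ are then needed, and Proposition \ref{pro:path} and Lemma \ref{lem:G} apply with $\fb=\fa$, apart from separability. Thus every connected CW complex is the classifying space of a regular Fr\'echet Lie group.
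\end{rmk}

\section{Application to Integration and Generalized Morphisms}

In \cite{SZ}, a non-strict morphism is integrated to a span whose left leg is an equivalence. At the level of homotopy types, every pointed map between classifying spaces has such a description by ordinary Lie groups.

\begin{cor}\label{cor:span}
Let $G,H\in\Lie$. Every pointed map $f:BG\to BH$ is represented in the homotopy category by a span
\[
G\stackrel{\sim}{\longleftarrow}\widehat G\longrightarrow H
\]
in $\Lie$, where $\widehat G$ is a Lie group extension of $G$ by a contractible Lie group.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to $(\id,f):BG\to BG\times BH\simeq B(G\times H)$. The resulting map $\widehat G\to G$ is a fibration and a weak equivalence. Its image is an open subgroup which meets every component, so it is surjective. Its kernel is a weakly contractible metrizable manifold, hence contractible \cite{Palais}.
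\end{proof}

The same holds for all higher homotopies. Let $\cS$ be the $\infty$-category of pointed connected spaces with countable homotopy groups. It has finite limits, which are the base components of the usual homotopy limits. Let $\Lie[W^{-1}]$ be the $\infty$-category obtained from $\Lie$ by inverting the weak equivalences.

\begin{thm}\label{thm:equiv}
The classifying space functor induces an equivalence of $\infty$-categories
\[
B:\Lie[W^{-1}]\stackrel{\sim}{\longrightarrow}\cS .
\]
\end{thm}

\begin{proof}
We first check that $\Lie$ is a category of fibrant objects in the sense of \cite{Brown}. Fibrations are closed under composition, and they include the isomorphisms and the maps $G\to1$. Let $G\to H$ be a fibration and let $H'\to H$ be any morphism. In a product chart of $G$, the subgroup $H'\times_HG$ of $H'\times G$ is a graph. So it is a Lie subgroup, and its projection to $H'$ is a fibration. It is separable, and it is regular because homomorphisms preserve solutions of $h'=\eta h$. The fibrations which are weak equivalences are the surjective ones with contractible kernel, so they too are stable under pullback. Finally,
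\[
G\longrightarrow C^\infty(I,G)\longrightarrow G\times G
\]
factors the diagonal as a weak equivalence followed by a fibration.

We use three general facts about a category of fibrant objects \cite{Brown}, \cite[Sect.~7.5]{Cisinski}. Its localization has finite limits. Every morphism of the localization is homotopic to some $gw^{-1}$, with $w$ a weak equivalence. A functor to an $\infty$-category with finite limits, which inverts weak equivalences and preserves the terminal object and pullbacks of fibrations, induces a functor on the localization which preserves finite limits.

Put $\cC=\Lie[W^{-1}]$. Fibrations are Serre fibrations and $\Omega BG\simeq G$, so $B:\cC\to\cS$ preserves finite limits. By the second fact, $B$ reflects equivalences. By Theorem \ref{thm:main}, it is essentially surjective.

Next let $p:T\to G$ be a morphism of $\cC$. We claim that $B$ maps the space of sections of $p$ onto the components of the space of sections of $Bp$. A section of $Bp$ amounts to an object $Y\to BT$ of $\cS_{/BT}$ whose composite to $BG$ is an equivalence. By Theorem \ref{thm:main}, this object is equivalent to $B\rho$ for some $\rho:G'\to T$. Then $p\rho$ is an equivalence, and $\rho(p\rho)^{-1}$ is the required section.

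Now take $G,H\in\cC$, an integer $k\geq0$ and a map $a:\partial\Delta^k\to\Map_\cC(G,H)$. Regard $a$ as a morphism $G\to H^{\partial\Delta^k}$, and form the finite limit
\[
T=G\times_{H^{\partial\Delta^k}}H^{\Delta^k}.
\]
The sections of $T\to G$ are the extensions of $a$ to $\Delta^k$. Since $B$ preserves finite limits, the sections of $BT\to BG$ are the extensions of $B\circ a$. By the claim, every extension of $B\circ a$ is homotopic, relative to $\partial\Delta^k$, to the image of an extension of $a$. Hence $\Map_\cC(G,H)\to\Map_\cS(BG,BH)$ is an equivalence.
\end{proof}

We end with four consequences, concerning Lie algebras, connected covers, Lie $n$-algebras and principal bundles.

\vspace{3mm}
$\bullet$ {\bf Lie algebra models for homotopy types}\vspace{2mm}

Let $\LieAlg$ be the category of Lie algebras of groups in $\Lie$, with continuous homomorphisms. Write $G(\fg)$ for the connected and simply connected group of $\fg$. We recall two properties of a regular Lie group $G$ \cite[40.2, 40.3]{KM}. Flat $\fg$-valued 1-forms on a connected and simply connected finite dimensional manifold correspond to smooth pointed maps to $G$. Continuous homomorphisms from the Lie algebra of a connected and simply connected Lie group to $\fg$ integrate uniquely.

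By the first property, $G(\fg)$ is the group $\tau_1(\int\fg)$ of $\fg$-paths modulo $\fg$-homotopy, in the notation of \cite{SZ}. For the same reason, $\pi_k(G(\fg))$ for $k\geq2$ is the set of flat $\fg$-valued 1-forms on $S^k$, modulo smooth deformation through flat forms. Call a morphism of $\LieAlg$ a weak equivalence if it induces a bijection on these sets for all $k\geq2$.

\begin{thm}\label{thm:alg}
The functor $\fg\mapsto BG(\fg)$ induces an equivalence between $\LieAlg[W^{-1}]$ and the $\infty$-category of pointed 2-connected spaces with countable homotopy groups.
\end{thm}

\begin{proof}
By the second property, integration identifies $\LieAlg$ with the full subcategory of connected and simply connected groups in $\Lie$. The two notions of weak equivalence correspond. The inclusion of this subcategory has a right adjoint, the universal cover of the identity component, and the unit is an isomorphism. Both functors preserve weak equivalences. So the adjunction passes to the localizations, and $\LieAlg[W^{-1}]\to\Lie[W^{-1}]$ is fully faithful. Its essential image consists of the $G$ for which $BG$ is 2-connected. Now apply Theorem \ref{thm:equiv}.
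\end{proof}

\begin{rmk}\label{rmk:int}
The simplicial set $\int\fg$ of flat forms on simplices is $C^\infty(\Delta^\bullet,G(\fg))/G(\fg)$. Its universal cover is therefore the smooth singular complex of $G(\fg)$. In finite dimensions $\pi_2$ of this complex vanishes, which is the fact used in \cite{SZ}. By Theorem \ref{thm:alg}, for Fr\'echet Lie algebras it can be any simply connected loop space with countable homotopy groups.
\end{rmk}

\vspace{1mm}
$\bullet$ {\bf Eilenberg--Mac Lane groups and the fivebrane group}

\begin{cor}\label{cor:tower}
\begin{itemize}
\item[\rm(1)] For every countable abelian group $A$ and every $n\geq1$, there is a group in $\Lie$ of homotopy type $K(A,n)$.
\item[\rm(2)] Every connected $H\in\Lie$ has a tower $\cdots\to H_2\to H_1\to H_0=H$ of Lie group extensions in $\Lie$, in which $H_k\to H$ is a $k$-connected cover and the kernel of $H_k\to H_{k-1}$ is a $K(\pi_k(H),k-1)$.
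\end{itemize}
\end{cor}

\begin{proof}
For (1), apply Theorem \ref{thm:main} to $K(A,n+1)$ and the trivial group. For (2), apply it inductively to the $(k+1)$-connected cover of $BH_{k-1}$. The fibration $H_k\to H_{k-1}$ is surjective because $H_{k-1}$ is connected. The long exact homotopy sequence identifies its kernel.
\end{proof}

For $H=\mathrm{Spin}(n)$ with $n\geq9$, the group $H_3$ is a string group and $H_7$ is a fivebrane group. We obtain an extension of regular Fr\'echet Lie groups
\[
1\longrightarrow N\longrightarrow\mathrm{Fivebrane}(n)\longrightarrow\mathrm{String}(n)\longrightarrow1,\qquad N\simeq K(\Z,6).
\]
For $n\geq2$ and $A\neq0$, the groups in (1) cannot be abelian, since a connected regular abelian Lie group is the quotient of a vector space by a discrete subgroup \cite{MT}.

\vspace{3mm}
$\bullet$ {\bf Lie $n$-algebras}\vspace{2mm}

Let $L$ be a finite dimensional Lie $n$-algebra, strict or not, whose integration $\tau_n(\int L)$ is a Lie $n$-group \cite{Henriques}. Let $H$ be the simply connected Lie group of the degree zero homology of $L$. Then $\tau_1(\int L)$ is the nerve of $H$, so the geometric realization of $\tau_n(\int L)$ maps to $BH$. This realization is connected. It has countable homotopy groups, because the manifolds of simplices are second countable. Theorem \ref{thm:main} therefore gives the following.

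\begin{cor}
There is a Lie group extension $G\to H$ in $\Lie$ such that $BG$ is weakly equivalent, over $BH$, to the geometric realization of $\tau_n(\int L)$.
\end{cor}

For the string Lie 2-algebra, the existence of such a Fr\'echet Lie group extension is the theorem of \cite{NSW}.

\vspace{3mm}
$\bullet$ {\bf Cohomology classes as principal bundles}\vspace{2mm}

Combining Theorem \ref{thm:main} with Theorem \ref{thm:smoothing}(1), we obtain a geometric description of homotopy classes of maps.

\begin{cor}
For every connected CW complex $Y$ with countable homotopy groups, there is a group $G\in\Lie$ with the following property. For all finite dimensional paracompact manifolds $M$, the set $[M,Y]$ is naturally in bijection with the set of isomorphism classes of smooth principal $G$-bundles over $M$.
\end{cor}

For $Y=K(\Z,k)$, this describes $H^k(M;\Z)$ by ordinary smooth principal bundles in every degree $k\geq1$. It extends the classical descriptions by circle bundles in degree two and by projective unitary bundles in degree three.

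\end{document}
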